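\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Eu}{\mathrm{E}}

\begin{document}

\begin{center}
{\bf\Large Hidden Lagrangians without an auxiliary\\[0.5ex] spectral sequence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of Druzhkov's theorem relating internal Lagrangians and presymplectic structures to the second page of the $\cC$-spectral sequence. The auxiliary spectral sequence of the original proof is replaced by one elementary lemma on differential forms, and the hypotheses are relaxed. The realization of internal Lagrangians by actions is derived from a single integration by parts formula.
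\end{abstract}

\section{Introduction}

A variational principle leaves traces in the intrinsic geometry of the equations it produces. The most familiar of them is a presymplectic structure. Conversely, Khavkine~\cite{Kh} showed that a closed presymplectic current on a topologically trivial system comes from a Lagrangian. \textit{Here and below, the variational derivative of a Lagrangian is only required to vanish on the system; it need not generate all the equations.}

Druzhkov~\cite{D1} introduced another such trace, the internal Lagrangian. Each internal Lagrangian determines a presymplectic structure. This correspondence may have a kernel, whose elements are called hidden Lagrangians, and it may have a cokernel. The main result of~\cite{D1} (Theorem~2 there) says that if certain terms of Vinogradov's $\cC$-spectral sequence vanish, then the kernel is isomorphic to $E_2^{3,\,n-2}$ and the cokernel embeds in $E_2^{4,\,n-2}$.

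The proof in~\cite{D1} is the only one we know. It constructs a second spectral sequence by omitting one term from the Cartan filtration, compares it with Vinogradov's page by page, and then uses its convergence. The comparison loses more columns at each page, and so the hypotheses involve a quadratically growing sequence of integers. This suggests a question. \textit{Can the result be read off directly from differential forms?}

We show that it can. The vanishing hypotheses say that a form whose differential lies in a high power of the Cartan ideal is exact modulo a prescribed power of this ideal (Lemma~\ref{stair}). The injectivity and surjectivity assertions are three instances of this statement. The lemma is an application of the classical staircase, or descent, argument (see, e.g.,~\cite{BT}), which is also used in~\cite{Kh}. Related direct arguments appear in~\cite[Section~4]{D2}, where internal Lagrangians are identified with cohomology classes of the square of the Cartan ideal.

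Section~\ref{Not} fixes the notation. Section~\ref{Int} introduces internal Lagrangians by means of an integration by parts lemma. In Section~\ref{Act} the same lemma yields the other theorem of~\cite{D1}, according to which every internal Lagrangian comes from an action. The main theorem is proved in Section~\ref{Hid}, which takes nothing but a definition from the two preceding sections. Section~\ref{Dis} compares the proofs.

\section{Notation and conventions}\label{Not}

The background material can be found in~\cite{VK}.

\subsection{Jets}

Let $\pi$ be a smooth vector bundle over a manifold $M$ of dimension $n\geqslant 1$. We write $\cF(\pi)$ and $\Lambda^*(\pi)$ for the smooth functions and differential forms on $J^\infty(\pi)$; each of them has finite jet order. In adapted coordinates $x^j$, $u^i_\alpha$ we put, summing over repeated indices,
\begin{gather*}
D_j=\partial_{x^j}+u^i_{\alpha+1_j}\partial_{u^i_\alpha},\qquad
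\theta^i_\alpha=du^i_\alpha-u^i_{\alpha+1_j}dx^j,\\
\nu=dx^1\wedge\ldots\wedge dx^n,\qquad \nu_j=i_{\partial_{x^j}}\nu .
\end{gather*}
The forms $\theta^i_\alpha$ generate the Cartan ideal $\cC\Lambda^*(\pi)$. Its powers $\cC^p\Lambda^*(\pi)$ are stable under $d$. \textit{The sign $\equiv$ denotes congruence modulo $\cC^2\Lambda^*(\pi)$.}

The class of $L\in\Lambda^n(\pi)$ modulo Cartan forms is the horizontal form $[L]_h$. If $[L]_h=[\lambda\nu]_h$ in a chart, its variational derivative is
\[
\Eu[L]_h=(-D)^\alpha\Big(\frac{\partial\lambda}{\partial u^i_\alpha}\Big)\,\theta^i_0\wedge\nu,
\qquad (-D)^\alpha=(-D_1)^{\alpha_1}\cdots(-D_n)^{\alpha_n}.
\]
Forms of the shape $g_i\,\theta^i_0\wedge\nu$ are called source forms. This shape is preserved by changes of adapted coordinates.

\subsection{Differential equations}

Let $\cE\subset J^\infty(\pi)$ be an infinitely prolonged system, and let $I\subset\cF(\pi)$ be the ideal of functions vanishing on it. Then
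\[
\Lambda^*(\cE)=\Lambda^*(\pi)\big/\big(I\cdot\Lambda^*(\pi)+dI\wedge\Lambda^*(\pi)\big).
\]
A form belongs to $I\cdot\Lambda^*(\pi)$ exactly when its coefficients in all adapted charts vanish on $\cE$. (Forms of a given degree and order are sections of a vector bundle, and this bundle is a direct summand of a trivial one.)

In Sections~\ref{Int} and~\ref{Act} the system is regular in the sense of~\cite{D1}. We need only two consequences of this assumption: total derivatives of functions vanishing on $\cE$ vanish on $\cE$, and every Cartan form on $\cE$ is the restriction of a Cartan form on $J^\infty(\pi)$. \textit{As in~\cite{D1}, the de Rham cohomology of $\cE$ is taken to be zero in positive degrees.}

For forms on $\cE$ we abbreviate $\Lambda^k=\Lambda^k(\cE)$ and $\cC^p=\cC^p\Lambda^*(\cE)$, with $\cC^p=\Lambda^*(\cE)$ for $p\leqslant0$. We have $d\cC^p\subset\cC^p$, and $\cC^{k+1}$ contains no nonzero $k$-forms.

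The $\cC$-spectral sequence is the spectral sequence of this filtration. For $r\geqslant1$, the elements of $E_r^{p,\,q}=E_r^{p,\,q}(\cE)$ are the classes of $(p+q)$-forms $\omega\in\cC^p$ with $d\omega\in\cC^{p+r}$, where
\begin{equation}\label{zero}
[\omega]=0\ \text{ in }\ E_r^{p,\,q}
\quad\Longleftrightarrow\quad
\omega\in\cC^{p+1}+d\cC^{p-r+1}.
\end{equation}
This is the usual definition: if $\omega=\rho+d\eta$ as in~\eqref{zero}, the customary side conditions $d\rho\in\cC^{p+r}$ and $d\eta\in\cC^p$ hold automatically. The differentials $d_r$ are induced by $d$. A term that vanishes on one page vanishes on all later pages.

\section{Internal Lagrangians}\label{Int}

The following lemma is classical for $J=\cF(\pi)$ (see, e.g.,~\cite{An}). For $J=I$ the corresponding integration by parts occurs in the proof of~\cite[Theorem~3]{Kh}. One computation covers both cases.

\begin{lemma}\label{parts}
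Let $J$ be either $\cF(\pi)$ or $I$. Suppose $L\in\Lambda^n(\pi)$ satisfies $dL\in\cC^2\Lambda^{n+1}(\pi)+J\cdot\Lambda^{n+1}(\pi)$. Then $\Eu[L]_h\in J\cdot\Lambda^{n+1}(\pi)$, and there is a Cartan form $\omega\in J\cdot\Lambda^n(\pi)$ such that
\begin{equation}\label{lepage}
d(L+\omega)\equiv\Eu[L]_h .
\end{equation}
\end{lemma}

\begin{proof}
In a chart, every $(n+1)$-form $\beta$ is congruent to a unique finite sum $f^\alpha_i\,\theta^i_\alpha\wedge\nu$. Since $d\theta^i_\alpha=-\theta^i_{\alpha+1_j}\wedge dx^j$, we have
\begin{equation}\label{ibp}
f\,\theta^i_{\alpha+1_j}\wedge\nu+d(f\,\theta^i_\alpha\wedge\nu_j)\equiv-D_j(f)\,\theta^i_\alpha\wedge\nu .
\end{equation}
Thus, by adding the differential of a Cartan form, we can lower a multi-index while keeping all coefficients in $J$.

Take a locally finite partition of unity $\{\chi_\mu\}$ on $M$ subordinate to charts. Apply~\eqref{ibp} to each $\chi_\mu\,dL$ until all multi-indices are zero. The resulting forms are supported over $\operatorname{supp}\chi_\mu$, and their orders are bounded independently of $\mu$. Summing over $\mu$, we get $d(L+\omega)\equiv\varepsilon$, where $\omega$ is a Cartan form, $\varepsilon$ is a source form, and both have coefficients in $J$.

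To identify $\varepsilon$, consider in any chart the interior Euler operator $e(\beta)=(-D)^\alpha(f^\alpha_i)\,\theta^i_0\wedge\nu$. It fixes source forms, and by~\eqref{ibp} it annihilates the differentials of Cartan $n$-forms. Hence, if $[L]_h=[\lambda\nu]_h$, then $\varepsilon=e(d(L+\omega))=e(d(\lambda\nu))=\Eu[L]_h$.
\end{proof}

A form $L+\omega$, where $\omega$ is a Cartan form satisfying~\eqref{lepage}, is called a Lepage equivalent of $[L]_h$. By the case $J=\cF(\pi)$, one always exists. If $\Eu[L]_h$ vanishes on $\cE$, then $(L+\omega)|_{\cE}$ represents an element of
\begin{equation}\label{fine}
\frac{\{l\in\Lambda^n\colon\ dl\in\cC^2\}}{\cC^2\Lambda^n(\cE)+d(\cC\Lambda^{n-1}(\cE))}\,.
\end{equation}
We say that $[L]_h$ \textit{produces} this element. It does not depend on the choices made. Indeed, two Lepage equivalents of $[L]_h$ differ by a Cartan form whose differential is congruent to zero. Such a form lies in $\cC^2\Lambda^n(\pi)+d(\cC\Lambda^{n-1}(\pi))$, because the term $E_1^{1,\,n-1}$ of $J^\infty(\pi)$ itself is zero~\cite{VK}.

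\begin{remark}
In~\cite{D1}, condition~\eqref{lepage} is stated after contraction with an arbitrary evolutionary field $D_\alpha(\varphi^i)\partial_{u^i_\alpha}$ and passage to horizontal forms. The two formulations agree, since $f^\alpha_iD_\alpha(\varphi^i)$ vanishes for all $\varphi$ only if all $f^\alpha_i$ are zero.
\end{remark}

\begin{definition}[\cite{D1}]\label{IL}
An \textit{internal Lagrangian} of $\cE$ is an element of
\[
\widetilde E_1^{\,0,\,n-1}=\frac{\{l\in\Lambda^n\colon\ dl\in\cC^2\}}{\cC^2\Lambda^n(\cE)+d\Lambda^{n-1}}\,.
\]
\end{definition}

\section{Actions for internal Lagrangians}\label{Act}

The next statement combines Lemma~3 and Theorem~1 of~\cite{D1}. The extension $L$ is constructed as it is there. The remaining assertions now require no further computation.

\begin{theorem}\label{action}
Let $\cE$ be regular, and let $l\in\Lambda^n$ satisfy $dl\in\cC^2$. Then $l$ has an extension $L\in\Lambda^n(\pi)$ with $dL\in\cC^2\Lambda^{n+1}(\pi)+I\cdot\Lambda^{n+1}(\pi)$. For every such extension,

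\noindent 1) $\Eu[L]_h$ vanishes on $\cE$;

\noindent 2) $[L]_h$ produces the class of $l$ in the space~\eqref{fine}.
\end{theorem}

\begin{proof}
Extend $l$ to $L_0\in\Lambda^n(\pi)$ and $dl$ to $b\in\cC^2\Lambda^{n+1}(\pi)$. The form $dL_0-b$ restricts to zero, so by the Leibniz rule it equals $\gamma+d\eta$ with $\gamma,\eta\in I\cdot\Lambda^*(\pi)$. Then $L=L_0-\eta$ is an extension of the required kind.

For any such $L$, Lemma~\ref{parts} with $J=I$ gives 1). It also gives a Lepage equivalent $L+\omega$ with $\omega|_{\cE}=0$. This form restricts to $l$, which proves~2).
\end{proof}

\section{Hidden Lagrangians and presymplectic structures}\label{Hid}

A \textit{presymplectic structure} is an element of the kernel of $d_1\colon E_1^{2,\,n-1}\to E_1^{3,\,n-1}$. The rule $[l]\mapsto[dl]$ defines a mapping
\[
\tilde d_1^{\,0,\,n-1}\colon\ \widetilde E_1^{\,0,\,n-1}\to E_1^{2,\,n-1}
\]
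whose values are presymplectic structures.

\begin{definition}[\cite{D1}]
The elements of $\ker\tilde d_1^{\,0,\,n-1}$ are \textit{hidden Lagrangians}. The elements of $\operatorname{im}\tilde d_1^{\,0,\,n-1}$ are \textit{extendable} presymplectic structures. The quotient of all presymplectic structures by the extendable ones is denoted by $\widetilde E_2^{\,1,\,n-1}$.
\end{definition}

Let us express these notions in terms of forms. By~\eqref{zero}, the class $[l]$ is hidden iff $dl\in\cC^3+d\cC^2$. We may subtract a form in $\cC^2$ from $l$ without changing its class. Therefore
\begin{itemize}
\item hidden Lagrangians are represented by the $n$-forms $l$ with $dl\in\cC^3$, and such a form represents zero iff $l\in\cC^2+d\Lambda^{n-1}$.
\end{itemize}
Likewise, $[\omega]\in E_1^{2,\,n-1}$ is presymplectic iff $d\omega\in\cC^4+d\cC^3$, and we may subtract a form in $\cC^3$ from $\omega$. Therefore
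\begin{itemize}
\item presymplectic structures are represented by the $(n+1)$-forms $\omega\in\cC^2$ with $d\omega\in\cC^4$, and $[\omega]$ is extendable iff $\omega\in\cC^3+d\Lambda^n$.
\end{itemize}
(If $\omega-dl\in\cC^3$, the condition $dl\in\cC^2$ holds automatically.) On these representatives $d$ induces the mappings
\begin{align*}
\tilde d_2^{\,0,\,n-1}&\colon\ \ker\tilde d_1^{\,0,\,n-1}\to E_2^{3,\,n-2}, & [l]&\mapsto[dl],\\
\tilde d_2^{\,1,\,n-1}&\colon\ \widetilde E_2^{\,1,\,n-1}\to E_2^{4,\,n-2}, & [\omega]&\mapsto[d\omega].
\end{align*}
They are well defined by~\eqref{zero}, since $d$ sends representatives of zero to $d\cC^2$ and $d\cC^3$, respectively. They are the mappings denoted by the same symbols in~\cite{D1}, because the differentials of the spectral sequence used there are also induced by $d$ on representatives.

\begin{lemma}\label{stair}
Let $k\geqslant1$ and $t>s\geqslant0$. Suppose that $E_{p-s+1}^{p,\,k+1-p}=0$ for $t\leqslant p\leqslant k+1$. Then every $k$-form $\xi$ with $d\xi\in\cC^t$ belongs to $\cC^s+d\Lambda^{k-1}$.
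\end{lemma}

\begin{proof}
Let $d\xi\in\cC^p$, where $t\leqslant p\leqslant k+1$. Being closed, $d\xi$ represents an element of $E_{p-s+1}^{p,\,k+1-p}=0$, so $d\xi\in\cC^{p+1}+d\cC^s$ by~\eqref{zero}. Subtracting a form in $\cC^s$ from $\xi$, we obtain $d\xi\in\cC^{p+1}$. Repeat this until $d\xi\in\cC^{k+2}$, that is, $d\xi=0$. What remains of $\xi$ is closed and hence exact.
\end{proof}

\begin{theorem}\label{main}
Suppose that
\begin{align}
E_{p-1}^{p,\,n+1-p}&=0\qquad\text{for}\quad 4\leqslant p\leqslant n+1,\label{A}\\
E_{p-3}^{p,\,n+2-p}&=0\qquad\text{for}\quad 5\leqslant p\leqslant n+2.\label{B}
\end{align}
Then

\noindent 1) $\tilde d_2^{\,0,\,n-1}$ is an isomorphism from the group of hidden Lagrangians onto $E_2^{3,\,n-2}$;

\noindent 2) $\tilde d_2^{\,1,\,n-1}\colon\widetilde E_2^{\,1,\,n-1}\to E_2^{4,\,n-2}$ is injective.
\end{theorem}

\begin{proof}
Lemma~\ref{stair} with $(k,s,t)=(n,2,4)$ and $(k,s,t)=(n+1,4,5)$ gives
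\begin{align}
l\in\Lambda^n,\quad dl\in\cC^4\quad&\Longrightarrow\quad l\in\cC^2+d\Lambda^{n-1},\label{a}\\
\omega\in\Lambda^{n+1},\quad d\omega\in\cC^5\quad&\Longrightarrow\quad\omega\in\cC^4+d\Lambda^n.\label{b}
\end{align}

1) If $[dl]=0$ in $E_2^{3,\,n-2}$, then $d(l-\eta)\in\cC^4$ for some $\eta\in\cC^2$. By~\eqref{a}, $l\in\cC^2+d\Lambda^{n-1}$, so $[l]=0$. This proves injectivity.

An element of $E_2^{3,\,n-2}$ is represented by a form $\omega\in\cC^3$ with $d\omega\in\cC^5$. By~\eqref{b}, $\omega-dl\in\cC^4$ for some $l\in\Lambda^n$. Then $dl\in\cC^3$ and $[dl]=[\omega]$. This proves surjectivity.

2) If $[d\omega]=0$ in $E_2^{4,\,n-2}$, then $d(\omega-\eta)\in\cC^5$ for some $\eta\in\cC^3$. By~\eqref{b}, $\omega\in\cC^3+d\Lambda^n$, so $[\omega]$ is extendable.
\end{proof}

Theorem~2 of~\cite{D1} is the following special case.

\begin{corollary}\label{orig}
Put $a_1=2$ and $a_{r+1}=a_r+r$. Both conclusions of Theorem~\ref{main} hold if $E_2^{4,\,n-3}=E_2^{5,\,n-3}=0$ and
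\[
E_r^{p,\,n+1-p}=E_r^{p,\,n+2-p}=0\qquad\text{whenever}\quad r\geqslant3,\quad a_r\leqslant p<a_{r+1}.
\]
\end{corollary}

\begin{proof}
Each term in~\eqref{A} and~\eqref{B} is assumed to vanish on the same or an earlier page. Indeed, $a_3=5$ and $a_4=8$. For $p=4,5$ we are given $E_2^{4,\,n-3}=E_3^{5,\,n-4}=E_2^{5,\,n-3}=0$. For $p\geqslant6$, the number $r$ with $a_r\leqslant p<a_{r+1}$ satisfies $3\leqslant r\leqslant p-3$.
\end{proof}

The $k$-line theorem~\cite{Ve} states that if the linearization of $\cE$ has a compatibility complex of length $k$, then $E_1^{p,\,q}=0$ for $p>0$ and $q\leqslant n-k$. All terms in~\eqref{A} and~\eqref{B} have $q\leqslant n-3$. This recovers Corollary~1 of~\cite{D1}, which covers irreducible gauge theories.

\begin{corollary}
If $\cE$ has a compatibility complex of length three, then both conclusions of Theorem~\ref{main} hold.
\end{corollary}

\begin{remark}
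The proof of Theorem~\ref{main} does not use regularity, and it uses the vanishing of the de Rham cohomology only in degrees $n$ and $n+1$.
\end{remark}

\section{Discussion}\label{Dis}

Apart from the definitions, the proof of Theorem~\ref{main} uses only the finiteness of the Cartan filtration in each degree and the exactness of closed forms. No second spectral sequence is built, no pages are compared, and no convergence theorem is invoked. The same implication~\eqref{b} proves both the surjectivity in 1) and the injectivity in 2); in~\cite{D1} these are obtained from two different families of vanishing conditions.

Conditions~\eqref{A} and~\eqref{B} are the counterparts of conditions that~\cite{D1} imposes on the auxiliary spectral sequence in the course of the argument. The numbers $a_r$ arise there only when these conditions are transferred to the $\cC$-spectral sequence. For large $p$, the original statement requires vanishing on a page with number about $\sqrt{2p}$, whereas the pages $p-1$ and $p-3$ suffice here. We do not claim to have an equation that separates the two sets of hypotheses.

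For Theorem~\ref{action} the gain is more modest, since every proof known to us rests on integration by parts. Formula~\eqref{ibp} replaces the Noether formula and the two decompositions of $\cC$-differential operators used in~\cite{D1}. It also produces the Lepage equivalent and shows that it restricts to $l$ in a single step.

\subsection{Two independent variables}

For $n=2$ the ranges in~\eqref{A} and~\eqref{B} are empty, and~\eqref{a} and~\eqref{b} just say that closed $2$-forms and $3$-forms are exact. Thus, for every such system, $l\mapsto dl$ identifies hidden Lagrangians with closed $3$-forms in $\cC^3$, taken modulo those lying in $d\cC^2$. A presymplectic structure represented by $\omega$ with $d\omega\in\cC^4$ is extendable if and only if $d\omega\in d\cC^3$.

\end{document}
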